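\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newcommand\fii{\varphi}
\newcommand\p[1]{\langle#1\rangle}
\newcommand\eq{\leftrightarrow}
\newcommand\sset{\subseteq}
\newcommand\bool{\mathcal B}
\newcommand\stm{\mathbb N}
\newcommand\idz{I\Delta_0}
\newcommand\pam{\mathit{PA}^-}
\newcommand\IE{\mathit{IE}}
\newcommand\IU{\mathit{IU}}
\newcommand\linh{\mathrm{LinH}}
\newcommand\ph{\mathrm{PH}}
\newcommand\nl{\mathrm{NL}}
\newcommand\np{\mathrm{NP}}
\DeclareMathOperator\Th{Th}
\renewcommand\theenumi{(\roman{enumi})}
\renewcommand\labelenumi{\textup{\theenumi}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\title{Finite axiomatizability of bounded induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

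\begin{document}
\maketitle

\begin{abstract}
We prove that $\idz$ is finitely axiomatizable if and only if it proves that the $\Delta_0$ (linear-time) hierarchy
collapses. Earlier results only give a collapse of the polynomial hierarchy. More precisely, if the fragment $\IE_n$
proves $\IE_{n+1}$, then it proves all of~$\idz$, and every bounded formula is provably equivalent to a Boolean
combination of $E_{n+2}$~formulas. We obtain similar results for parameter-free induction. In particular, the
theories $\IE_n$ form a strict hierarchy unless the linear-time hierarchy collapses.
\end{abstract}

\section{Introduction}\label{sec:intro}

Theories of arithmetic are usually stratified by the number of quantifier alternations allowed in their induction
axioms. For Peano arithmetic, the resulting hierarchy is strict, and the theory is not finitely axiomatizable. For
Parikh's theory~$\idz$ of induction for bounded formulas~\cite{parikh}, the corresponding questions are among the oldest
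in the subject. Bounded formulas split into classes $E_n$ and~$U_n$, which give rise to the fragments~$\IE_n$ (Paris and
Wilkie~\cite{pw}, Wilmers~\cite{wilmers}). We do not know whether the theories~$\IE_n$ are all different. Neither do we
know whether the classes~$E_n$ are different in the standard model, where bounded formulas define exactly the
\emph{linear-time hierarchy}~$\linh$ (Wrathall~\cite{wrathall}). One link between the two problems was noticed early
on: if $\idz$ \emph{proves} that the hierarchy of bounded formulas collapses, then it is finitely axiomatizable
(see~\cite{pw}, and the introduction of~\cite{kpt}). This raises the problem whether the converse holds.

For Buss's theory~$S_2$~\cite{buss}, whose terms can increase lengths of numbers polynomially, the analogous problem is
solved. Kraj\'\i\v cek, Pudl\'ak, and Takeuti~\cite{kpt} showed that $T^i_2=S^{i+1}_2$ implies a collapse of the
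polynomial hierarchy~$\ph$. Buss~\cite{buss:coll} and Zambella~\cite{zamb} proved that in this case, $T^i_2=S_2$ and the
collapse is provable; thus, $S_2$ is finitely axiomatizable if and only if it proves that $\ph$ collapses. The level of
the collapse was lowered by Je\v r\'abek~\cite{ej:hash}, building on Cook and Kraj\'\i\v cek~\cite{cookkra}. More
recently, Je\v zil and Tsintsilidas~\cite{jt} obtained conditional separations of many theories between $T^i_2$
and~$S^{i+1}_2$.

Since finite axiomatizability of~$\idz$ implies that of~$S_2$, it follows that $\idz$ is not finitely axiomatizable
unless $\ph$ collapses. As far as we know, this has remained the best result for unrelativized~$\idz$. It does not give
the converse we are after: to show that a collapse of~$\ph$ implies a collapse of~$\linh$, one would have to prove
$\nl\ne\np$ (see Corollary~\ref{cor:strict}). It also does not tell us what happens if just two consecutive
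fragments~$\IE_n$ coincide. Relativized separations are known for theories of linear growth
rate~\cite{kpt,bj}, and those of Beckmann and Johannsen~\cite{bj} show that basic theorems about~$S_2$ can fail in
the linear setting.

In this paper, we prove the converse: \emph{$\idz$ is finitely axiomatizable if and only if it proves that the
hierarchy of bounded formulas collapses.} The argument works level by level. If $\IE_n=\IE_{n+1}$, then $\IE_n=\idz$,
and this theory proves each bounded formula equivalent to a Boolean combination of $E_{n+2}$~formulas. It also applies
to Kaye's parameter-free fragments~\cite{kaye}: if $\IE_n^-=\IE_n$, then $\IE_n^-=\idz$. The closest earlier result of
the latter kind is due to Je\v r\'abek~\cite{ej:rules}, who separated $S^i_2$ from parameter-free induction assuming
that $\ph$ does not collapse.

The proof rests on two known ideas. We violate induction in a Skolem hull, as in \cite{kpt} and~\cite{zamb}, and we
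select hard instances by the argument that Buss~\cite{buss:coll} uses to construct advice, which is in turn related to
Kadin's easy--hard technique~\cite{kadin}. What we add is a form of the construction that only ever handles a standard
finite number of elements at a time. It needs no polynomial growth of lengths, no sharply bounded quantifiers, no
complete problems, and no definable Skolem functions. It can therefore be run in any discretely ordered ring, and at
each level~$E_n$ separately.

We fix notation in Section~\ref{sec:prelim}. Section~\ref{sec:wit} contains the main construction
(Theorem~\ref{thm:dich}). In Section~\ref{sec:coll}, we use it to collapse the hierarchies of theories and of formulas
(Theorems \ref{thm:up} and~\ref{thm:bool}). The characterization of finite axiomatizability is proved in
Section~\ref{sec:fin} (Theorem~\ref{thm:main}). Section~\ref{sec:sep} lists the resulting conditional separations, and
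Section~\ref{sec:concl} discusses what is left open.

\section{Notation and preliminaries}\label{sec:prelim}

We refer to H\'ajek and Pudl\'ak~\cite[Ch.~V]{hp} for background on bounded arithmetic. Our language is
$L=\{0,1,+,\cdot,\le\}$, and our base theory is~$\pam$, the theory of nonnegative parts of discretely ordered
commutative rings. All theories tacitly include~$\pam$, all models are models of~$\pam$, and $\vdash\fii$ means that
$\pam$ proves~$\fii$. Every model has~$\stm$ as an initial segment, and terms are nondecreasing in each variable.

The class of bounded formulas is denoted~$\Delta_0$. Let $E_0=U_0$ be the class of open formulas. An $E_{n+1}$~formula
is a possibly empty block of bounded quantifiers $\exists y\le t$ followed by a $U_n$~formula, and $U_{n+1}$ is defined
dually. We write $\bool(\Gamma)$ for the class of Boolean combinations of formulas from~$\Gamma$. Up to equivalence
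in~$\pam$, the classes $E_n$ and~$U_n$ are closed under $\land$, $\lor$, and substitution of terms, and
$\bool(E_n)\sset E_{n+1}\cap U_{n+1}$. We may also assume that bounding terms only involve the free variables of the
formula. A prefix such as in $\forall\exists E_n$ stands for blocks of \emph{unbounded} quantifiers; thus,
$\Sigma_1=\exists\Delta_0$ and $\Pi_1=\forall\Delta_0$. The axioms of~$\pam$ are~$\forall E_1$.

The theories $\IE_n$ and~$\idz$ are axiomatized by the induction scheme
\begin{equation}\label{eq:ind}
\fii(0,\vec y)\land\forall x\,\bigl(\fii(x,\vec y)\to\fii(x+1,\vec y)\bigr)\to\forall x\,\fii(x,\vec y)
\end{equation}
for $\fii\in E_n$ and $\fii\in\Delta_0$, respectively. We will use the scheme in its bounded form
\begin{equation}\label{eq:bind}
\fii(0,\vec y)\land\neg\fii(z,\vec y)\to\exists x<z\,\bigl(\fii(x,\vec y)\land\neg\fii(x+1,\vec y)\bigr),
\end{equation}
which implies~\eqref{eq:ind}, and follows from~\eqref{eq:ind} for the formula $z<x\lor\fii(x,\vec y)$. Hence $\IE_n$ is
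$\forall E_{n+1}$-axiomatized, and $\idz$ is $\Pi_1$-axiomatized. The \emph{parameter-free} theories $\IE_n^-$
and~$\IU_n^-$ consist of the axioms~\eqref{eq:ind} with empty~$\vec y$, for $\fii$ in $E_n$ and~$U_n$, respectively. The
theory $B\Sigma_1$ extends~$\idz$ by the \emph{collection} scheme
\[\forall\vec x\le b\,\exists\vec y\,\xi\to\exists c\,\forall\vec x\le b\,\exists\vec y\le c\,\xi,\]
where $\xi\in\Delta_0$ may have parameters.

The term $\p{x,y}=(x+y)^2+x$ is provably injective, and $x,y\le\p{x,y}$. We put $\p x=x$ and
$\p{x,\vec y}=\p{x,\p{\vec y}}$. If $n\ge1$, any $\fii(\vec x)\in E_n$ is equivalent to $\fii^*(\p{\vec x})$, where
$\fii^*(u)$ is the $E_n$~formula $\exists\vec x\le u\,(u=\p{\vec x}\land\fii(\vec x))$. We can thus restrict attention
to formulas in one variable when convenient.

We also need to code sequences of all standard lengths by a single formula. G\"odel's $\beta$-function would do
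(cf.~\cite{ej:seq}), but the following variant is quicker to verify. For $\vec p=(s,c,d,e)$, let $\beta(\vec p,l,x,q)$
be the open formula
\[l<e\land0<c\land cx<d\land s=q(d+l)+cx.\]
It implies $x,q\le s$, and it determines $x$ and~$q$ uniquely from $\vec p$ and~$l$. We abbreviate
$\exists q\le s\,\beta(\vec p,l,x,q)$ as $(\vec p)_l=x$.

\begin{Lem}\label{lem:code}
For every $k\ge1$, there is a term~$t$ such that
\[\vdash\forall x_0,\dots,x_{k-1}\,\exists\vec p\le t(\vec x)\,\Bigl(e=k\land\bigwedge_{i<k}(\vec p)_i=x_i\Bigr).\]
\end{Lem}
\begin{proof}
We work in the ordered ring generated by a given model. Put $c=k!$, $d=1+c\sum_ix_i$, and
\[f(X)=\sum_{i<k}x_i\,\frac{k!}{\prod_{j\ne i}(j-i)}\,\prod_{j\ne i}(X+j),\]
where $j$ ranges below~$k$. The fractions are integers, and $f(-i)=cx_i$, hence $f(d)\equiv cx_i\pmod{d+i}$. The
element $s=f(d)+f(d)^2\prod_{j<k}(d+j)$ is nonnegative, and satisfies the same congruences. Thus $s=q_i(d+i)+cx_i$ for
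some~$q_i$, and $q_i\ge0$ because $cx_i<d$. Finally, $s$ and~$d$ are integer polynomials in~$\vec x$, so they are
bounded by a term.
\end{proof}

The next lemma is the usual model-theoretic argument behind Parikh's theorem and the conservativity of collection.

\begin{Lem}\label{lem:cut}
For any model $M$ and $a\in M$, there is a model $I\ni a$ such that
\begin{enumerate}
\item $I$ satisfies all $\Pi_1$~sentences true in~$M$, and the same bounded formulas~$\xi(a)$ as~$M$,
\item every element of~$I$ is bounded by~$t(a)$ for some term~$t$,
\item $I$ satisfies the collection scheme.
\end{enumerate}
In particular, collection is $\Pi_1$-conservative over every $\Pi_1$-axiomatized theory.
\end{Lem}
\begin{proof}
Let $M'\succeq M$ be $\omega$-saturated, and let $I$ consist of the elements of~$M'$ bounded by terms in~$a$. Bounded
formulas are absolute between $I$ and~$M'$, which gives~(i), and (ii) is clear. If the conclusion of an instance of
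collection fails in~$I$, the type
\[\{\vec x\le b\}\cup\{\neg\exists\vec y\le t(a)\,\xi:t\text{ a term}\}\]
is finitely satisfiable. Its realization in~$M'$ lies in~$I$, and refutes the premise. For the last assertion, if
$M$ falsifies a $\Pi_1$~sentence, take for~$a$ a bound on a counterexample.
\end{proof}

\section{Witnessing}\label{sec:wit}

We want to show that an $E_n$~formula whose negation has no existential definition gives rise to a failure of
$E_n$-induction. The plan is to find true instances $x_0,x_1,\dots$ of the formula such that witnesses for the first
few of them do not help to produce a witness for any later one. In the structure generated by a code of the sequence and
by the witnesses with standard indices, the formula then defines the standard cut.

Throughout this section, we fix $n\ge1$, and put $\Gamma=\bool(U_{n-1})$. Note that $\Gamma\sset E_n\sset\exists\Gamma$,
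hence $\exists\Gamma=\exists E_n$. We also fix a model~$M$, whose language may extend~$L$ by constants.

\begin{Def}\label{def:skolem}
For each sentence $\forall\vec x\,\exists\vec y\,\gamma(\vec x,\vec y)$ with $\gamma\in\Gamma$ that is true in~$M$,
introduce a tuple of function symbols~$\vec f_\gamma$, and the \emph{Skolem axiom}
$\forall\vec x\,\gamma(\vec x,\vec f_\gamma(\vec x))$. The resulting language is denoted~$L^+$. A \emph{Skolem
expansion} is any $L^+$-expansion of~$M$ that satisfies the Skolem axioms.
\end{Def}

The new functions need not be definable in~$M$. This does no harm, because we can quantify over Skolem expansions
instead.

\begin{Lem}\label{lem:exp}
Let $\delta\in\Gamma$, and let $\vec t(\vec z)$ be $L^+$-terms. The set of $\vec a\in M$ such that
$\delta(\vec t(\vec a))$ holds in some Skolem expansion is defined in~$M$ by an $\exists E_n$~formula without
parameters.
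\end{Lem}
\begin{proof}
Let $S$ be a finite set of terms that contains~$\vec t$, is closed under subterms, and contains all components of
$\vec f_\gamma(\vec s)$ whenever it contains one of them. Take a variable~$u_s$ for each $s\in S$. The defining formula
states that there exist values of these variables such that $\delta(u_{\vec t})$ holds, and
\begin{itemize}
\item $u_z=z$ for variables and original constants $z\in S$, $u_{s+s'}=u_s+u_{s'}$ for $s+s'\in S$, and
$u_{s\cdot s'}=u_s\cdot u_{s'}$ for $s\cdot s'\in S$;
\item $\gamma(u_{\vec s},u_{\vec f_\gamma(\vec s)})$ for $\vec f_\gamma(\vec s)$ in~$S$;
\item $u_{\vec s}=u_{\vec s\,'}\to u_{\vec f_\gamma(\vec s)}=u_{\vec f_\gamma(\vec s\,')}$ for $\vec f_\gamma(\vec s)$
and $\vec f_\gamma(\vec s\,')$ in~$S$.
\end{itemize}
All these conditions are in~$\Gamma$. If a Skolem expansion satisfies $\delta(\vec t(\vec a))$, the values of the terms
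in this expansion fulfil them. Conversely, values that fulfil the conditions specify the functions~$\vec f_\gamma$ at
finitely many points, consistently and in agreement with the Skolem axioms. As each
$\forall\vec x\,\exists\vec y\,\gamma$ is true, we can extend them to a Skolem expansion, in which every $s\in S$
evaluates to~$u_s$.
\end{proof}

\begin{Lem}\label{lem:hull}
Let $N$ be a model of $\Th(M)$ and of the Skolem axioms, and let $H$ be an $L^+$-substructure of~$N$. Then
$\Gamma$~formulas are absolute between $H$ and~$N$, and $H$ satisfies all $\forall\exists E_n$~sentences true in~$M$.
\end{Lem}
\begin{proof}
We show absoluteness of $U_{n-1}$~formulas by induction on their length; note that the class is closed under
subformulas. If $\exists y\le t\,\eta(\vec x,y)$ is in~$U_{n-1}$, then
\[\gamma(\vec x,y)=\bigl(\exists y'\le t\,\eta(\vec x,y')\to y\le t\land\eta(\vec x,y)\bigr)\]
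is in~$\Gamma$, and $\forall\vec x\,\exists y\,\gamma$ is valid. Thus for $\vec a\in H$, the element
$f_\gamma(\vec a)\in H$ is a witness whenever $N$ has one. Universal quantifiers are dual, and connectives are trivial.
Consequently, the Skolem axioms hold in~$H$, and they imply all $\forall\exists\Gamma$~sentences true in~$M$. These
include the axioms of~$\pam$.
\end{proof}

\begin{Def}\label{def:compl}
A formula $\psi(x,\vec b)$ is a \emph{complement with advice} of~$\fii(x)$ in~$M$ if
\begin{align}
\label{eq:compl}M&\vDash\forall\vec b\,\forall x\,\bigl(\fii(x)\lor\psi(x,\vec b)\bigr),\\
\label{eq:sound}M&\vDash\exists\vec b\,\forall x\,\neg\bigl(\fii(x)\land\psi(x,\vec b)\bigr).
\end{align}
\end{Def}

In particular, $\psi(x,\vec b)$ defines $\neg\fii(x)$ for a suitable~$\vec b$. The fact that \eqref{eq:compl} holds for
\emph{all}~$\vec b$ will be needed in Theorem~\ref{thm:bool}. The following lemma is our version of the advice argument
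from~\cite{buss:coll}.

\begin{Lem}\label{lem:indep}
Let $\fii(x)=\exists\vec w\,\theta(x,\vec w)$, where $\theta\in\Gamma$, and assume that $\fii$ has no
$\exists E_n$~complement with advice in~$M$. Let $k\ge1$, and for each $i<k$, let $S_i$ be a finite set of tuples of
$L^+$-terms, of the same length as~$\vec w$, in the variables $x_0,\dots,x_{k-1},\vec w_0,\dots,\vec w_{i-1}$. Put
\[\sigma_i=\bigwedge_{\vec t\in S_i}\neg\theta(x_i,\vec t).\]
Then $\bigwedge_{i<k}\bigl(\theta(x_i,\vec w_i)\land\sigma_i\bigr)$ is satisfiable in some Skolem expansion.
\end{Lem}
\begin{proof}
Write $\tau_j=\bigwedge_{i<j}\bigl(\theta(x_i,\vec w_i)\land\sigma_i\bigr)$. We prove by induction on $j\le k$ that for
\emph{all} $x_j,\dots,x_{k-1}\in M$, there are a Skolem expansion and elements $x_i,\vec w_i$ for $i<j$ that
satisfy~$\tau_j$. This is trivial for $j=0$, and the case $j=k$ is the lemma.

Assume the statement for some $j<k$, and put $\vec b=(x_{j+1},\dots,x_{k-1})$. Let $\psi(x_j,\vec b)$ express that there
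are a Skolem expansion and elements $x_i,\vec w_i$ for $i<j$ that satisfy $\tau_j\land\sigma_j$. By
Lemma~\ref{lem:exp}, $\psi$ is an $\exists E_n$~formula. If $\fii(x_j)$ is false, $\sigma_j$ holds whatever the values
of the terms are, hence $\psi(x_j,\vec b)$ holds by the induction hypothesis. That is, $\psi$
satisfies~\eqref{eq:compl}.

By assumption, $\psi$ must violate~\eqref{eq:sound}: for every~$\vec b$, there is~$x_j$ such that both $\fii(x_j)$ and
$\psi(x_j,\vec b)$. Take an expansion and elements given by~$\psi$, and choose~$\vec w_j$ such that
$\theta(x_j,\vec w_j)$. Since $\vec w_j$ does not occur in $\tau_j\land\sigma_j$, we have satisfied~$\tau_{j+1}$.
\end{proof}

\begin{Thm}\label{thm:dich}
For any $\fii(x)\in E_n$, at least one of the following holds:
\begin{enumerate}
\item\label{it:compl} $\fii$ has an $\exists E_n$~complement with advice in~$M$.
\item\label{it:cut} There is a nonstandard model~$H$ of the $\forall\exists E_n$~theory of~$M$ in which $\stm$ is
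definable by an $E_n$~formula with parameters.
\end{enumerate}
\end{Thm}
\begin{proof}
Assume that \ref{it:compl} fails. Write $\fii(x)=\exists\vec w\,\theta(x,\vec w)$, where $\theta\in\Gamma$ includes the
bounds on~$\vec w$. For $\vec v=(x,q,\vec w)$, put
\[\eta(\vec p,l,\vec v)=\beta(\vec p,l,x,q)\land\theta(x,\vec w).\]
Then $\eta\in\Gamma$. Moreover, $\eta$ implies that $\vec v$ is bounded by a term in~$\vec p$, hence
$\exists\vec v\,\eta$ is an $E_n$~formula.

Take new constants $\vec p,\vec v_0,\vec v_1,\dots$, and let $\Sigma$ consist of $\Th(M)$, the Skolem axioms, and the
sentences
\begin{gather}
\label{eq:A}\eta(\vec p,i,\vec v_i),\\
\label{eq:B}\eta(\vec p,u,\vec t)\to u<j,
\end{gather}
where $i,j\in\stm$, and $u,\vec t$ are closed $L^+$-terms whose new constants are among
$\vec p,\vec v_0,\dots,\vec v_{j-1}$.

We claim that any finite $\Sigma_0\sset\Sigma$ is consistent. Fix $k\ge1$ larger than all the indices $i$ and~$j$ used
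in~$\Sigma_0$. By Lemma~\ref{lem:code}, there are $L^+$-terms $\vec p(\vec x)$ and~$q_i(\vec x)$ in the variables
$x_0,\dots,x_{k-1}$ such that every Skolem expansion satisfies
\[e(\vec x)=k\land\bigwedge_{i<k}\beta\bigl(\vec p(\vec x),i,x_i,q_i(\vec x)\bigr).\]
In~$\Sigma_0$, substitute $\vec p(\vec x)$ for~$\vec p$, and $(x_i,q_i(\vec x),\vec w_i)$ for~$\vec v_i$. Each
tuple~$\vec t$ from~\eqref{eq:B} has the form $(t^x,t^q,\vec t^{\,w})$. Let $S_i$ be the set of the parts $\vec t^{\,w}$
of those axioms~\eqref{eq:B} in~$\Sigma_0$ whose index~$j$ is at most~$i$. These terms only involve $\vec x$ and
$\vec w_0,\dots,\vec w_{i-1}$, so we can choose a Skolem expansion and values of the variables by
Lemma~\ref{lem:indep}.

The axioms~\eqref{eq:A} from~$\Sigma_0$ are then true. Suppose that the premise of an axiom~\eqref{eq:B} from~$\Sigma_0$
holds. Then $u<k$, hence the value of~$u$ is a standard number $i<k$. By uniqueness of decoding, $t^x=x_i$, and
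therefore $\theta(x_i,\vec t^{\,w})$. In view of~$\sigma_i$, we have $\vec t^{\,w}\notin S_i$, which means $i<j$. This
proves the claim.

Let $N\vDash\Sigma$, and let $H$ be the $L^+$-substructure of~$N$ generated by the constants. By
Lemma~\ref{lem:hull}, $H$ satisfies the $\forall\exists E_n$~theory of~$M$, and $\eta$ is absolute between $H$ and~$N$.
By~\eqref{eq:A}, the formula $\exists\vec v\,\eta(\vec p,l,\vec v)$ holds in~$H$ for all standard~$l$; in particular,
the component~$e$ of~$\vec p$ is nonstandard. On the other hand, any $l,\vec v\in H$ are values of terms in
$\vec p,\vec v_0,\dots,\vec v_{j-1}$ for some $j\in\stm$, and then $\eta(\vec p,l,\vec v)$ implies $l<j$
by~\eqref{eq:B}. Thus, the formula defines~$\stm$ in~$H$.
\end{proof}

\begin{Cor}\label{cor:wit}
Let $n\ge1$, $T\vdash\IE_n$, and $M\vDash T$.
\begin{enumerate}
\item\label{it:free} If $T$ is $\forall\exists E_n$-axiomatized, then every $\fii(x)\in E_n$ has an
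$\exists E_n$~complement with advice in~$M$, in the language~$L$.
\item\label{it:par} If $T$ is $\exists\forall\exists E_n$-axiomatized, then every $U_n$~formula is equivalent in~$M$ to
an $\exists E_n$~formula with parameters.
\end{enumerate}
\end{Cor}
\begin{proof}
\ref{it:free}: A model~$H$ as in Theorem~\ref{thm:dich}~\ref{it:cut} would satisfy~$T$, but not~$\IE_n$.

\ref{it:par}: Expand $M$ by constants for witnesses to the outer existential quantifiers in the axioms of~$T$. Then $T$
follows from the $\forall\exists E_n$~theory of the expansion, and the same argument applies. The new constants and
the advice become parameters.
\end{proof}

\begin{Rem}
If an $\exists\forall\exists E_n$-axiomatized theory~$T$ proves all of~$\idz$, we can apply~\ref{it:par} at each level
$m\ge n$. Since $\exists E_{m+1}=\exists U_m$, every $\Sigma_1$~formula is then equivalent in each model of~$T$ to an
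$\exists E_n$~formula with parameters. For $n=1$, this says that if a $\forall\exists$-axiomatized $L$-theory
includes~$\idz$, its models satisfy the MRDP theorem with parameters.
\end{Rem}

\section{Collapse}\label{sec:coll}

The definitions provided by Corollary~\ref{cor:wit} use unbounded quantifiers. For $\Pi_1$-axiomatized theories, we can
bound them by means of Lemma~\ref{lem:cut}. We start with the hierarchy of theories, where parameters cause no trouble,
as they are allowed in induction axioms.

\begin{Thm}\label{thm:up}
Let $n\ge1$, and let $T$ be a theory that is both $\Pi_1$-axiomatizable and $\exists\forall\exists E_n$-axiomatizable.
If $T\vdash\IE_n$, then $T\vdash\idz$.
\end{Thm}
\begin{proof}
By Lemma~\ref{lem:cut}, it suffices to verify~$\idz$ in a model $I\vDash T$ that satisfies collection. Call a formula
$\xi(\vec x)$ \emph{tame} if for every $b\in I$, there is an $E_n$~formula with parameters from~$I$ that agrees
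with~$\xi$ on all $\vec x\le b$.

If $\fii\in E_n$, then $\neg\fii$ is tame. Indeed, by Corollary~\ref{cor:wit}~\ref{it:par}, $\neg\fii(\vec x)$ is
equivalent in~$I$ to $\exists\vec y\,\delta(\vec x,\vec y)$ for some $\delta\in E_n$ with parameters. Collection for
$\fii\lor\delta$ gives $c\in I$ such that $\neg\fii$ agrees with $\exists\vec y\le c\,\delta$ on all $\vec x\le b$.

Open formulas are tame, and tame formulas are closed under conjunction. They are closed under $\exists y\le t(\vec x)$
too, as we can increase $b$ to $b+t(b,\dots,b)$. Finally, they are closed under negation: if $\xi(\vec x)$ agrees with
an $E_n$~formula $\fii(\vec x,\vec c)$ up to~$b$, we apply tameness of $\neg\fii(\vec x,\vec z)$ with the bound
$\max\{b,\vec c\}$. Thus, all bounded formulas are tame. An instance of~\eqref{eq:bind} only refers to arguments
bounded by $\max\{z,\vec y\}$, hence it follows in~$I$ from an instance of~$\IE_n$.
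\end{proof}

In order to collapse the hierarchy of formulas, we have to get rid of the advice.

\begin{Thm}\label{thm:bool}
Let $n\ge1$, and let $T$ be $\forall E_n$-axiomatized. If $T\vdash\IE_n$, then every bounded formula is equivalent
in~$T$ to a $\bool(E_{n+1})$~formula.
\end{Thm}
\begin{proof}
Fix $\fii(x)\in E_n$. For a pair $\pi=(\psi,s)$, where $\psi(x,\vec b,a)\in E_n$ and $s(a)$ is a term, consider the
bounded formulas
\begin{align*}
C_\pi(a)&=\forall\vec b\le s(a)\,\forall x\le a\,\bigl(\fii(x)\lor\psi(x,\vec b,a)\bigr),\\
D_\pi(a)&=\exists\vec b\le s(a)\,\forall x\le a\,\neg\bigl(\fii(x)\land\psi(x,\vec b,a)\bigr).
\end{align*}
We claim that for any $M\vDash T$ and $a\in M$, there is~$\pi$ such that $M\vDash C_\pi(a)\land D_\pi(a)$. Let $I$ be as
in Lemma~\ref{lem:cut}. Then $I\vDash T$, hence by Corollary~\ref{cor:wit}~\ref{it:free}, $\fii$ has a complement with
advice $\exists\vec y\,\delta(x,\vec b,\vec y)$ in~$I$, where $\delta\in E_n$. Choose a term~$s$ such that some
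$\vec b\le s(a)$ witnesses~\eqref{eq:sound}. By \eqref{eq:compl} and collection, there is a term~$t$ such that
\[I\vDash\forall\vec b\le s(a)\,\forall x\le a\,\bigl(\fii(x)\lor\exists\vec y\le t(a)\,\delta(x,\vec b,\vec y)\bigr).\]
Putting $\psi=\exists\vec y\le t(a)\,\delta$, we see that $C_\pi(a)\land D_\pi(a)$ holds in~$I$, and therefore in~$M$.

By compactness, there is a finite set~$P$ of pairs such that
\begin{equation}\label{eq:cover}
T\vdash\forall a\,\bigvee_{\pi\in P}\bigl(C_\pi(a)\land D_\pi(a)\bigr).
\end{equation}
Now, any $E_{n+2}$~formula can be written as
\[\xi(\vec z)=\exists\vec u\le t_1(\vec z)\,\forall\vec v\le t_2(\vec z)\,\fii(\p{\vec z,\vec u,\vec v})\]
with $\fii\in E_n$. Take $P$ for this~$\fii$, and let $a=a(\vec z)$ be a term that bounds $\p{\vec z,\vec u,\vec v}$ for
all $\vec u\le t_1$ and $\vec v\le t_2$. Then $\xi$ is equivalent in~$T$ to
\begin{equation}\label{eq:bool}
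\bigvee_{\pi=(\psi,s)\in P}\Bigl(C_\pi(a)\land
  \exists\vec u\le t_1\,\exists\vec b\le s(a)\,\forall\vec v\le t_2\,\neg\psi(\p{\vec z,\vec u,\vec v},\vec b,a)\Bigr).
\end{equation}
Indeed, $C_\pi(a)$ ensures that $\neg\psi$ implies~$\fii$ for every $\vec b\le s(a)$, hence \eqref{eq:bool}
implies~$\xi$. For the converse, pick $\pi$ by~\eqref{eq:cover}, and $\vec b$ by~$D_\pi(a)$; then $\fii$
implies~$\neg\psi$.

In~\eqref{eq:bool}, the formula $C_\pi$ is~$U_{n+1}$, and the other conjunct is~$E_{n+1}$. Thus,
$E_{n+2}\sset\bool(E_{n+1})$ up to equivalence in~$T$. Since also $\bool(E_{n+1})\sset E_{n+2}$, the class
$\bool(E_{n+1})$ is closed in~$T$ under bounded existential quantification as well as under Boolean connectives, and it
includes all bounded formulas.
\end{proof}

\begin{Cor}\label{cor:levels}
If $\IE_n\vdash\IE_{n+1}$, then $\IE_n=\idz$, and every bounded formula is equivalent in~$\IE_n$ to a
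$\bool(E_{n+2})$~formula.
\end{Cor}
\begin{proof}
Apply Theorems \ref{thm:up} and~\ref{thm:bool} to the $\forall E_{n+1}$-axiomatized theory~$\IE_n$.
\end{proof}

The extra generality of Theorem~\ref{thm:up} takes care of parameter-free induction.

\begin{Cor}\label{cor:parfree}
Let $n\ge1$, and let $T$ be $\IE_n^-$ or $\IU_{n+1}^-$. If $T\vdash\IE_n$, then $T=\idz$.
\end{Cor}
\begin{proof}
The axioms of~$T$ have the form
\[\neg\fii(0)\lor\exists x\,\bigl(\fii(x)\land\neg\fii(x+1)\bigr)\lor\forall x\,\fii(x)\]
with $\fii\in U_{n+1}$. Here $\fii$ is $\forall E_n$, and $\neg\fii$ is $\exists\forall E_{n-1}$, hence $T$ is
$\exists\forall E_n$-axiomatized. By Theorem~\ref{thm:up}, it remains to find a $\Pi_1$~axiomatization. If $T=\IE_n^-$,
then $T=\IE_n$ by assumption. For $T=\IU_{n+1}^-$, we use an observation of Je\v r\'abek~\cite[\S3]{ej:rules}: $T$
proves the bounded form~\eqref{eq:bind} of each of its axioms. Indeed, if \eqref{eq:bind} fails for~$\fii$ at some~$z$,
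then the parameter-free $U_{n+1}$~formula $\forall x'\le x\,\fii(x')$ holds at~$0$, is preserved by successor, and fails
at~$z$.
\end{proof}

\section{Finite axiomatizability}\label{sec:fin}

To pass from a collapse of the formula hierarchy back to a finite axiomatization, we need universal formulas for the
classes~$E_n$. These are well known (cf.\ Paris and Dimitracopoulos~\cite{pd}); we give a construction that works
over~$\pam$.

\begin{Lem}\label{lem:univ}
For each $n\ge1$, there is a bounded formula $V_n(r,x,z)$ such that for every $\fii(x)\in E_n$, there are an index
$r\in\stm$ and a term~$t$ satisfying
\[\vdash z\ge t(x)\to\bigl(\fii(x)\eq V_n(r,x,z)\bigr).\]
For $n=1$, we have in addition $\vdash V_1(r,x,z)\to\fii(x)$.
\end{Lem}
\begin{proof}
Let $n=1$. A \emph{system} is a finite list of equations of the forms $v_i=1$, $v_i+v_j=v_k$, and $v_iv_j=v_k$. Write
$\fii(x)$ as $\exists\vec w\,\theta$, where $\theta$ is a positive Boolean combination of inequalities $u\le u'$ that
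includes the bounds on~$\vec w$. Replace each inequality by $u+w'-u'=0$ with a fresh existentially quantified~$w'$. Then
replace $f=0\lor g=0$ by $fg=0$, and $f=0\land g=0$ by $f^2+g^2=0$. Move negative monomials to the other side, and name
all subterms by variables. Provably in~$\pam$, the resulting system has a solution with $v_0=x$ if and only if
$\fii(x)$, and in that case, it has one bounded by a term in~$x$.

Represent equations by numbers $\p{o,i,j,k}$, where $o<3$ indicates the form, and represent the system by
$r=\p{\vec r}$, where $\vec r\in\stm^4$ codes the list of these numbers as in Lemma~\ref{lem:code}. Let $V_1(r,x,z)$
state that there is $\vec p\le z$ such that $(\vec p)_0=x$, and for each equation listed in~$r$, the relevant entries
of~$\vec p$ exist and satisfy the equation. The quantifiers that decode~$r$ are bounded by~$r$, hence they work
correctly for standard~$r$ in every model. Thus $V_1(r,x,z)$ implies~$\fii(x)$, and by Lemma~\ref{lem:code}, the
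converse holds if $z$ exceeds a suitable term in~$x$.

For the induction step, let $\fii(x)=\exists\vec y\le s(x)\,\neg\psi(\p{x,\vec y})$ with $\psi\in E_n$. Let $r_1$ be an
index of~$\psi$, and $r_0$ an index of the $E_1$~formula stating that its argument is $\p{x,\vec y}$ for some $x$ and
$\vec y\le s(x)$. Define $V_{n+1}(\p{r_0,r_1},x,z)$ as
\[\exists y\le z\,\bigl(V_1(r_0,\p{x,y},z)\land\neg V_n(r_1,\p{x,y},z)\bigr).\]
For any~$z$, the first conjunct implies that $y=\p{\vec y}$ with $\vec y\le s(x)$. Such $y$ are bounded by a term
in~$x$, hence both conjuncts have their intended meaning once $z$ exceeds another term in~$x$.
\end{proof}

We can now prove the main result. As mentioned in the introduction, the implication from \ref{it:pc} to~\ref{it:fa} is
classical.

\begin{Thm}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item\label{it:fa} $\idz$ is finitely axiomatizable.
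\item\label{it:pc} There is~$m$ such that every bounded formula is equivalent in~$\idz$ to an $E_m$~formula.
\item\label{it:lev} $\IE_n=\IE_{n+1}$ for some~$n$.
\item\label{it:pf} $\IE_n^-=\IE_n$ for some $n\ge1$.
\item\label{it:bs} $B\Sigma_1$ is finitely axiomatizable.
\end{enumerate}
\end{Thm}
\begin{proof}
\ref{it:fa}${}\to{}$\ref{it:lev} is obvious, and \ref{it:lev}${}\to{}$\ref{it:pc} is Corollary~\ref{cor:levels}.

\ref{it:pc}${}\to{}$\ref{it:fa}: We may assume $m\ge1$. Fix $W\in E_m$ such that $\idz\vdash W\eq\neg V_m$. Let $T_0$
consist of~$\pam$, this equivalence, and the axiom~\eqref{eq:bind} for the formula $V_m(r,\p{x,y},w)$ with parameters
$r,y,w$. If $\fii(x)\in E_m$, and $r,t$ are as in Lemma~\ref{lem:univ}, then $T_0$ proves
$\neg\fii(x)\eq W(r,x,t(x))$. Thus, $E_m$ is closed under negation in~$T_0$, and every bounded formula is
$T_0$-equivalent to an $E_m$~formula. Furthermore, $\fii(\p{x,y})$ agrees with $V_m(r,\p{x,y},w)$ for $x\le z$ if we
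take $w=t(\p{z,y})$. Hence $T_0$ proves~$\IE_m$, and therefore~$\idz$.

\ref{it:pc}${}\to{}$\ref{it:bs}: Write $u=\p{x,y,c}$, and add to~$T_0$ the collection axiom for the formula
\[\rho(x,y')=\exists y,z\le y'\,\bigl(V_1(r',\p{u,z},y')\land V_m(r,u,z)\bigr)\]
with parameters $r,r',c$. By pairing and the previous paragraph, it is enough to derive collection for formulas
$\fii(u)$ with $\fii\in E_m$, where $c$ is a parameter. Take $r,t$ for~$\fii$ as in Lemma~\ref{lem:univ}, and let $r'$ be
an index of the $E_1$~formula stating that its argument is a pair $\p{u,z}$ with $z\ge t(u)$. Then $\exists y\,\fii(u)$
implies $\exists y'\,\rho(x,y')$, and $\rho(x,y')$ implies $\exists y\le y'\,\fii(u)$, which gives the result.

\ref{it:bs}${}\to{}$\ref{it:fa}: Finitely many axioms~\eqref{eq:bind} prove~$\idz$ in the presence of collection. By
Lemma~\ref{lem:cut}, they prove it without collection.

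\ref{it:pf}${}\to{}$\ref{it:lev} follows from Corollary~\ref{cor:parfree}.

\ref{it:lev}${}\to{}$\ref{it:pf}: We absorb parameters in the induction variable, as in~\cite[\S3]{ej:rules}. Let
$\xi(z,\vec y)$ be the $E_{n+1}$~formula~\eqref{eq:bind} for some $\fii\in E_n$. Then $\pam$ proves $\xi(0,\vec y)$ and
$\xi(z,\vec y)\to\xi(z+1,\vec y)$. Thus, $\xi$ follows by induction on~$v$ for the parameter-free $U_{n+2}$~formula
\[\forall z,\vec y\le v\,\Bigl(z+\sum_iy_i\le v\to\xi(z,\vec y)\Bigr).\]
Using Corollary~\ref{cor:levels}, we get $\idz=\IE_n\sset\IU_{n+2}^-\sset\IE_{n+3}^-$, hence $\IE_{n+3}^-=\IE_{n+3}$.
\end{proof}

Condition~\ref{it:pc} is also the hypothesis of a conditional solution to the end extension problem. Wilkie and
Paris~\cite{wp} proved that if it holds, then some countable model of~$B\Sigma_1$ has no proper end extension to a
model of~$\idz$. Theorem~\ref{thm:main} thus relates the two problems directly.

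\begin{Cor}\label{cor:ee}
If every countable model of~$B\Sigma_1$ has a proper end extension to a model of~$\idz$, then $\idz$ is not finitely
axiomatizable.\qed
\end{Cor}

\section{Separations}\label{sec:sep}

We finally turn to the standard model. If $\Gamma$ is a class of formulas, let $\Gamma^\stm$ be the class of relations
it defines in~$\stm$, and $\Th_\Gamma(\stm)$ the set of true $\Gamma$~sentences. The linear-time hierarchy is
$\linh=\bigcup_k\Sigma_k\text{-}\mathrm{TIME}(O(n))$, and we have $\Delta_0^\stm=\linh$ \cite{wrathall}. It is a
standard fact that $\linh$ collapses to a finite level if and only if $\Delta_0^\stm=E_m^\stm$ for some~$m$. (Each level
of either hierarchy has a universal relation in~$\linh$, given by Lemma~\ref{lem:univ} or by a clocked universal
machine, and so it is included in a level of the other one.)

\begin{Thm}\label{thm:sep}
Let $n\ge1$. If $\Delta_0^\stm\ne\bool(E_{n+1})^\stm$, then $\Th_{\forall E_n}(\stm)\nvdash\IE_n$. In particular,
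$\IE_{n-1}+\IU_{n+1}^-\nvdash\IE_n$.
\end{Thm}
\begin{proof}
The first assertion is Theorem~\ref{thm:bool} for $T=\Th_{\forall E_n}(\stm)$. This theory includes~$\IE_{n-1}$. It
also proves each axiom of~$\IU_{n+1}^-$, as observed in~\cite[\S7]{ej:rules} for Buss's language: either the conclusion
of the axiom is a true $\forall E_n$~sentence, or the negation of its premise is a true $\Sigma_1$~sentence, and as such
provable in~$\pam$.
\end{proof}

If we admit arbitrary true axioms, the hypothesis on~$\linh$ is exactly the right one.

\begin{Thm}\label{thm:true}
$\linh$ collapses if and only if $\idz$ follows from a single true $\Pi_1$~sentence.
\end{Thm}
\begin{proof}
Such a sentence is $\forall E_n$ for some $n\ge1$, hence $\linh$ collapses by Theorem~\ref{thm:sep}. Conversely, if
$\Delta_0^\stm=E_m^\stm$ with $m\ge1$, choose $W\in E_m$ equivalent to~$\neg V_m$ in~$\stm$. The theory~$T_0$ from the
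proof of Theorem~\ref{thm:main} is then a finite set of true $\Pi_1$~sentences, and it proves~$\idz$.
\end{proof}

\begin{Cor}\label{cor:strict}
If $\linh$ does not collapse, then $\IE_n^-\subsetneq\IE_n\subsetneq\IE_{n+1}$ for all $n\ge1$, and neither $\idz$
nor~$B\Sigma_1$ is finitely axiomatizable. This applies in particular if $\ph$ does not collapse, and also if
$\nl=\np$.
\end{Cor}
\begin{proof}
If any of the conditions of Theorem~\ref{thm:main} holds, $\linh$ collapses. By padding, this implies that $\ph$
collapses. It also implies $\nl\ne\np$. Indeed, $\nl\sset\linh$ by Nepomnja\v s\v ci\u\i's theorem~\cite{nep}, hence
$\nl=\np$ would give $\ph=\nl\sset\linh$. But by the time hierarchy theorem, $\ph$ is not included in any fixed level
of~$\linh$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that $\idz$ relates to the linear-time hierarchy in the same way as $S_2$ relates to the polynomial
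hierarchy. It is finitely axiomatizable exactly when it proves that the hierarchy collapses, and a coincidence of two
adjacent fragments, or of a fragment with its parameter-free version, propagates all the way up. Whether $\idz$ actually
is finitely axiomatizable remains open. By Corollary~\ref{cor:strict}, a positive answer would both collapse~$\ph$ and
separate $\nl$ from~$\np$.

The level of the collapse in Corollary~\ref{cor:levels} corresponds to the one obtained for Buss's theories
in~\cite{buss:coll}. For these theories, one more level was gained in~\cite{ej:hash}. That argument uses dominating sets
in tournaments, whose codes have quadratic length, and so it is not available in~$\idz$.

\begin{Que}
Does $\IE_n=\IE_{n+1}$ imply $\Delta_0^\stm=\bool(E_{n+1})^\stm$?
\end{Que}

\begin{thebibliography}{99}

\bibitem{bj}
Arnold Beckmann and Jan Johannsen, \emph{An unexpected separation result in linearly bounded arithmetic}, Mathematical
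Logic Quarterly 51 (2005), pp.~191--200.

\bibitem{buss}
Samuel~R. Buss, \emph{Bounded arithmetic}, Bibliopolis, Naples, 1986.

\bibitem{buss:coll}
Samuel~R. Buss, \emph{Relating the bounded arithmetic and polynomial time hierarchies}, Annals of Pure and Applied Logic
75 (1995), pp.~67--77.

\bibitem{cookkra}
Stephen Cook and Jan Kraj\'\i\v cek, \emph{Consequences of the provability of
$\mathrm{NP}\subseteq\mathrm P/\mathrm{poly}$}, Journal of Symbolic Logic 72 (2007), pp.~1353--1371.

\bibitem{hp}
Petr H\'ajek and Pavel Pudl\'ak, \emph{Metamathematics of first-order arithmetic}, Springer, 1993.

\bibitem{ej:hash}
Emil Je\v r\'abek, \emph{Approximate counting by hashing in bounded arithmetic}, Journal of Symbolic Logic 74 (2009),
pp.~829--860.

\bibitem{ej:seq}
Emil Je\v r\'abek, \emph{Sequence encoding without induction}, Mathematical Logic Quarterly 58 (2012), pp.~244--248.

\bibitem{ej:rules}
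Emil Je\v r\'abek, \emph{Induction rules in bounded arithmetic}, Archive for Mathematical Logic 59 (2020),
pp.~461--501.

\bibitem{jt}
Ond\v rej Je\v zil and Dimitrios Tsintsilidas, \emph{Parallelism and adaptivity in student-teacher witnessing},
arXiv:2602.19934, 2026.

\bibitem{kadin}
Jim Kadin, \emph{The polynomial time hierarchy collapses if the Boolean hierarchy collapses}, SIAM Journal on Computing
17 (1988), pp.~1263--1282.

\bibitem{kaye}
Richard Kaye, \emph{Diophantine induction}, Annals of Pure and Applied Logic 46 (1990), pp.~1--40.

\bibitem{kpt}
Jan Kraj\'\i\v cek, Pavel Pudl\'ak, and Gaisi Takeuti, \emph{Bounded arithmetic and the polynomial hierarchy}, Annals of
Pure and Applied Logic 52 (1991), pp.~143--153.

\bibitem{nep}
V.~A. Nepomnja\v s\v ci\u\i, \emph{Rudimentary predicates and Turing calculations}, Soviet Mathematics Doklady 11
(1970), pp.~1462--1465.

\bibitem{parikh}
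Rohit Parikh, \emph{Existence and feasibility in arithmetic}, Journal of Symbolic Logic 36 (1971), pp.~494--508.

\bibitem{pd}
Jeff~B. Paris and Costas Dimitracopoulos, \emph{Truth definitions for $\Delta_0$ formulae}, in: Logic and Algorithmic,
Monographies de L'Enseignement Math\'ematique vol.~30, 1982, pp.~317--329.

\bibitem{pw}
Jeff~B. Paris and Alex~J. Wilkie, \emph{$\Delta_0$ sets and induction}, in: Open Days in Model Theory and Set Theory
(Jadwisin, 1981), University of Leeds, pp.~237--248.

\bibitem{wp}
Alex~J. Wilkie and Jeff~B. Paris, \emph{On the existence of end extensions of models of bounded induction}, in: Logic,
Methodology and Philosophy of Science VIII, North-Holland, 1989, pp.~143--161.

\bibitem{wilmers}
George Wilmers, \emph{Bounded existential induction}, Journal of Symbolic Logic 50 (1985), pp.~72--90.

\bibitem{wrathall}
Celia Wrathall, \emph{Rudimentary predicates and relative computation}, SIAM Journal on Computing 7 (1978),
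pp.~194--209.

\bibitem{zamb}
Domenico Zambella, \emph{Notes on polynomially bounded arithmetic}, Journal of Symbolic Logic 61 (1996), pp.~942--966.

\end{thebibliography}
\end{document}
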